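# The extremal types theorem without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limit laws for the maximum of a stationary sequence, under normalizations of the classical kind and with no assumption on the dependence. They are exactly the mixtures of an explicit two-parameter family, which comes from Kakutani's interval splitting. The joint limits of the maximum and its location correspond one-to-one to the mixing measures. Every such law of the maximum occurs on every aperiodic dynamical system. We also show that the phase transition found by Durieu and Wang for the Karlin model with multiplicative noise is governed by a sharp moment condition on the noise, valid for arbitrary stationary signals.

## 1. Introduction and results

Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary real sequence, and let $M_n=\max(X_1,\dots,X_n)$. A nonincreasing function $V:(0,\infty)\to[0,1]$ is a *limit profile* if, for some such sequence and some levels $u_n$,
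$$P(M_{\lfloor nt\rfloor}\le u_n)\to V(t)\quad\text{at every continuity point } t \text{ of } V.\tag{1}$$
It is *proper* if $V(0+)=1$ and $V(\infty)=0$. Limit laws of affinely normalized maxima are obtained from $V$ by a change of variable (Corollary 2).

### What was known

* For independent sequences, and under Leadbetter's mixing condition, the only proper profiles are $e^{-\theta t}$. They give the three types of Fisher, Tippett and Gnedenko [LLR].
* Without mixing, O'Brien, Torfs and Vervaat [OTV] proved that the limits of empirical random sup-measures are the stationary self-similar random sup-measures. This description by symmetries does not say which laws the maximum can have.
* Non-classical limits have since been found model by model, for long-range dependent processes [SW, DW1, DW2, CS, BW, C] and for horocycle flows [MP].
* Kupsa and Lacroix [KL] solved a related problem for hitting times of an *arbitrary* sequence of small sets. The limiting survival functions are exactly the convex nonincreasing $V$ with $V(t)\ge1-t$. In (1) the sets $\{X_0>u\}$ are nested and every time scale occurs. We will see that this makes the class strictly smaller.
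* For $X_i=\sigma_iZ_i$ with i.i.d. heavy-tailed noise $Z_i$, Durieu and Wang [DW2] proved a phase transition when $\sigma$ is the Karlin model.

To my knowledge, the set of limit profiles had not been determined.

### The classification

For $p\in(0,1)$ write $q=1-p$ and $h(p)=-p\log p-q\log q$. Put $\Phi(t)=(t-1-\log t)\mathbf 1_{\{t<1\}}$ and
$$V_p(t)=\frac{\Phi(t)-p\,\Phi(t/p)-q\,\Phi(t/q)}{h(p)}.$$

**Theorem 1.** A function $V$ is a limit profile if and only if
$$V(t)=c+\int V_p(t/s)\,\pi(ds,dp)\tag{2}$$
for a constant $c\ge0$ and a measure $\pi$ on $(0,\infty)\times(0,1)$ of total mass at most $1-c$. It is proper exactly when $\pi$ is a probability measure. In that case some positive stationary sequence satisfies $P(M_n\le x)=V(n/x)$ for all $n\ge1$ and $x>0$.

As the level rises, the gaps between exceedances change by the merging of two neighbours. The parameters $s$ and $p$ record the size and the proportions of a merger.

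Call constants $a_n>0$, $b_n$ *regular of index* $\gamma\in\mathbb R$ if, for all $t>0$,
$$a_{\lfloor nt\rfloor}/a_n\to t^\gamma,\qquad (b_{\lfloor nt\rfloor}-b_n)/a_n\to (t^\gamma-1)/\gamma ,$$
with the usual reading at $\gamma=0$. The normalizations of the classical theorem are of this kind. Some such condition is necessary, because the constant sequence $X_i=X_0$ has an arbitrary limit law.

**Corollary 2 (extremal types).** A probability law $G$ on $\{x:1+\gamma x>0\}$ is the limit of $(M_n-b_n)/a_n$, for some stationary sequence and some regular constants of index $\gamma$, if and only if
$$G(x)=\int V_p\big((1+\gamma x)^{-1/\gamma}/s\big)\,\pi(ds,dp)$$
for a probability measure $\pi$.

The classical types come from $\pi(ds,dp)=s^2e^{-s}h(p)\,ds\,dp$.

The measure $\pi$ becomes unique once the location of the maximum is recorded. Let $J_n$ be the first index at which $M_n$ is attained. Call the law of $(\zeta,\tau)\in[0,1]\times(0,\infty)$ a *joint limit* if, for some stationary sequence and some levels $u_n$,
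$$E[\psi(J_m/m);\,M_m>u_n]\to E[\psi(\zeta);\,\tau\le t],\qquad m=\lfloor nt\rfloor,$$
for all continuous $\psi$ and all $t$ that are not atoms of $\tau$. For $u_n=n$ this says that $(J_n/n,\,n/M_n)\Rightarrow(\zeta,\tau)$.

**Theorem 3.** The joint limits are exactly the mixtures of the uniform distributions on the regions
$$D_{s,p}=\{(z,t)\in(0,1)\times(0,\infty):\ tz<ps,\ t(1-z)<qs\}.$$
The mixing measure $\pi$ is unique.

### Consequences

Write $\theta(V)=-V'(0+)\in[0,\infty]$.

**Theorem 4.**

(a) Each $V_p(\cdot/s)$ is an extreme point of the convex set of proper limit profiles. So, apart from the identity $V_p=V_{1-p}$, no member of the family can be omitted.

(b) Every limit profile has a locally absolutely continuous derivative, and $0\le tV''(t)\le2\theta(V)$ a.e. Every proper $V$ such that $V$ and $-V'$ are convex is a limit profile. In particular, $(1-t)_+^r$ is a limit profile if and only if $r\ge2$.

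(c) Let $\xi_*=\mathsf E+U\log2$, where $\mathsf E$ is standard exponential and $U$ is an independent uniform variable on $(0,1)$. If $\xi$ is integrable and has one of the laws of Corollary 2 with $\gamma=0$, then
$$E\varphi(\xi-E\xi)\ge E\varphi(\xi_*-E\xi_*)\quad\text{for every convex }\varphi.$$
Moreover, every stationary sequence satisfies
$$\limsup_{n\to\infty}E(M_n-\log n)^2\ge1+\frac{(\log2)^2}{12},$$
and equality is attained.

### Ergodicity imposes no restriction

**Theorem 5.** Let $T$ be an invertible, aperiodic, measure-preserving transformation of a standard probability space, for example a Bernoulli shift. Consider sequences $X_i=f\circ T^i$ with $f$ measurable.

(a) Every proper limit profile occurs for some $f$, with $u_n=n$.

(b) Let $F$ be any continuous distribution function, and let $n(1-F(u_n))\to1$. A proper $V$ satisfies (1) for some $f$ with law $F$ if and only if $V$ has the form (2) and $\theta(V)\le1$.

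(c) Let $H>0$, and let $\mathcal M$ be a nonnegative stationary random sup-measure on $\mathbb R$, finite on bounded sets, with $\mathcal M(c\,\cdot)\overset d=c^H\mathcal M$ for all $c>0$. Then $n^{-H}\max_{i/n\in\cdot}X_i\Rightarrow\mathcal M$ for some $f$.

In particular, the Karlin and logistic sup-measures, obtained in [DW1, DW2] from non-ergodic sequences, also arise from functions of an i.i.d. sequence.

### Multiplicative noise

Let $Z_i\ge0$ be i.i.d., with tail $\bar F(x)=P(Z>x)$ regularly varying of index $-\kappa<0$. For $H>0$, let $\mathcal G(H)$ be the set of probability laws on $(0,\infty)$ that are limits of $r_n^{-1}\max_{1\le i\le n}\sigma_iZ_i$. Here $\sigma\ge0$ ranges over *all* stationary sequences independent of $Z$, and $r_n$ over all regularly varying sequences of index $H$.

**Theorem 6.**

(a) If $H<1/\kappa$, then $\mathcal G(H)$ is empty.

(b) If $H=1/\kappa$ and $EZ^\kappa=\infty$, then $\mathcal G(H)$ consists exactly of the laws $G(x)=E\exp(-Wx^{-\kappa})$, with $W$ a random variable in $(0,\infty)$. If the point processes $\sum_i\delta_{(i/n,\,\sigma_iZ_i/r_n)}$ also converge, their limit is Poisson with random intensity $W\,dt\,\kappa x^{-\kappa-1}dx$.

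(c) In all remaining cases $EZ^{1/H}<\infty$, and $\mathcal G(H)$ contains a law that is not of the form $E\exp(-Wx^{-1/H})$.

In [DW2, Theorem 1.1], the noise-dominance and critical regimes both fall under (b), and the signal-dominance regime under (c). The form of the limit in the first two regimes is therefore forced for every stationary signal. Part (c) shows that the threshold is sharp; it does not describe all of $\mathcal G(H)$.

**Credit for methods.** Describing a maximum through the distances to the nearest higher points is the idea Shen [S] used to study the *location* of the supremum of self-similar processes. His basis densities are the $z$-marginals of the uniform laws on $D_{s,p}$. The splitting rule is Kakutani's [K], and its dyadic case is close to the lattice examples in [OV]. Copying a process along Rokhlin towers is standard; see [KL], and [AW] for a realization theorem for sums.

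## 2. Necessity

For $a,b\in(0,\infty]$ and bounded $\psi$, put
$$K^\psi_{a,b}(t)=\int_0^1\psi(z)\min\Big(t,\frac az,\frac b{1-z}\Big)dz,\qquad K_{a,b}=K^1_{a,b}.$$
Then $K_{a,b}'(t)$ is the length of $\{z\in(0,1):tz<a,\ t(1-z)<b\}$. Both $K'_{p,q}(t)$ and $-h(p)V_p'(t)$ equal
$$\frac{\min(p,t)+\min(q,t)-\min(1,t)}{t}.$$
Also $V_p(t)=1-t/h(p)$ for $t\le\min(p,q)$. Hence
$$K_{ps,qs}(t)=s\,h(p)\,\big(1-V_p(t/s)\big).\tag{3}$$
In particular, $D_{s,p}$ has area $s\,h(p)$.

Let $X$ be stationary, and define
$$A=\inf\{i\ge1:X_{-i}\ge X_0\},\qquad B=\inf\{i\ge1:X_i>X_0\},$$
allowing the value $\infty$. Place the value $X_i$ at position $i-U$, where $U$ is independent and uniform on $(0,1)$. The window $(0,r]$ then contains $X_1,\dots,X_{\lfloor r+U\rfloor}$. Let $Q^\psi(r,u)$ be the expectation of $\psi(w/r)$ on the event that the maximum in the window exceeds $u$, where $w$ is the position of the leftmost maximum. Write $Q=Q^1$.

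A value at position $w\in(0,r]$ is the leftmost maximum exactly when its two distances satisfy $A\ge w$ and $B>r-w$. Summing over $i$, integrating over $U$ and using stationarity gives
$$Q^\psi(r,u)=r\,E\Big[\mathbf 1_{\{X_0>u\}}\int_0^1\psi(z)\mathbf 1_{\{rz<A,\ r(1-z)<B\}}\,dz\Big].\tag{4}$$

The main point is that the logarithmic average of (4) over scales is an exact mixture of the kernels $K_{a,b}$.

**Proposition 7.** Let $u:(0,\infty)\to\mathbb R$ be nondecreasing, and let $V:(0,\infty)\to[0,1]$ be nonincreasing. Suppose that, along some sequence $R\to\infty$,
$$\frac1{\log R}\int_0^RQ(yt,u(y))\,\frac{dy}y\to1-V(t)\tag{5}$$
for all $t$ in a dense set $\mathcal D$. Then $V$ has the form (2).

*Proof.* The set $\{y\in(0,R]:u(y)<X_0\}$ is an interval with endpoints $0$ and $N$, where $N=0$ if it is empty. By (4) and Fubini's theorem,
$$\int_0^RQ^\psi(yt,u(y))\frac{dy}y=E\int_0^1\psi(z)\min\Big(Nt,\frac Az,\frac B{1-z}\Big)dz=E\big[N K^\psi_{A/N,B/N}(t);\,N>0\big].$$
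Fix $t_0\in\mathcal D$. Let $\rho_R$ be the distribution of $(A/N,B/N)$ on $\{N>0\}$, weighted by $NK_{A/N,B/N}(t_0)/\log R$. Then
$$\frac1{\log R}\int_0^RQ^\psi(yt,u(y))\frac{dy}y=\int\frac{K^\psi_{a,b}(t)}{K_{a,b}(t_0)}\,\rho_R(da,db).\tag{6}$$
By (5) at $t_0$, the masses of the $\rho_R$ are bounded. Pass to a subsequence along which $\rho_R$ converges weakly to a measure $\rho$ on the compact square $[0,\infty]^2$.

The ratio $K_{a,b}(t)/K_{a,b}(t_0)$ is continuous on $(0,\infty]^2$. We claim that it extends continuously, with value $1$, to $\partial=\{\min(a,b)=0\}$. By symmetry assume $a\le b$. Fix $t_1<t_2$ and let $a<t_1/2$.

* If $a+b\le t_1$, then $K_{a,b}(t_2)=K_{a,b}(t_1)$.
* Otherwise $b>t_1/2$. We have $K'_{a,b}(y)\le a/y$ for all $y$, with equality for $a<y<t_1/2$. Therefore
$$0\le\frac{K_{a,b}(t_2)}{K_{a,b}(t_1)}-1\le\frac{\log(t_2/t_1)}{\log(t_1/2a)}.$$

The bound tends to $0$ as $a\to0$, uniformly in $b$, which proves the claim. So for $t\in\mathcal D$,
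$$1-V(t)=\rho(\partial)+\int_{(0,\infty]^2}\frac{K_{a,b}(t)}{K_{a,b}(t_0)}\,d\rho .$$

If $a,b>0$ and one of them is infinite, then $K_{a,b}(t)\uparrow\infty$ as $t\to\infty$. Since $1-V\le1$, such points have $\rho$-measure zero. On $(0,\infty)^2$, write $(a,b)=(ps,qs)$ and set $d\pi=s\,h(p)\,d\rho/K_{a,b}(t_0)$. By (3),
$$1-V(t)=\rho(\partial)+\int\big(1-V_p(t/s)\big)\,d\pi .\tag{7}$$
Letting $t\to\infty$ gives $\rho(\partial)+|\pi|\le1$. The right side of (7) is continuous and $V$ is monotone, so (7) holds for all $t$. This is (2) with $c=1-\rho(\partial)-|\pi|$. ∎

**Necessity in Theorem 1.** Constants have the form (2), so assume that $V$ is not constant.

We first make the levels monotone. Fix $c>1$. Suppose there were $n_j\to\infty$ and $m_j\ge cn_j$ with $u_{m_j}<u_{n_j}$. Then
$$P(M_{\lfloor m_jt\rfloor}\le u_{m_j})\le P(M_{\lfloor cn_jt\rfloor}\le u_{n_j}),$$
so $V(t)\le V(ct)$ outside a countable set. This would make $V$ constant. Hence $u_n^*=\inf_{m\ge n}u_m$ satisfies $u_{\lfloor n/c\rfloor}\le u^*_n\le u_n$ for large $n$. Since $c>1$ is arbitrary, (1) also holds for the nondecreasing levels $u_n^*$.

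Put $u(y)=u^*_{\lceil y\rceil}$. Then $Q(yt,u(y))\to1-V(t)$ as $y\to\infty$, at continuity points $t$. Also $Q(yt,u(y))\le yt$, so the integral in (5) converges at $0$. Thus (5) holds, and Proposition 7 applies. ∎

**Necessity and uniqueness in Theorem 3.** Here $V(t)=P(\tau>t)$ is proper, so $P(X_0>u_n)\to0$. Adding or removing boundedly many terms at the end of the window therefore changes $E[\psi(J_m/m);M_m>u_n]$ by $o(1)$. So does replacing $u_n$ by $u_n^*$, because the two events are nested and have the same limiting probability. Hence the left side of (6) tends to $E[\psi(\zeta);\tau\le t]$.

Since $V(0+)=1$, (7) gives $\rho(\partial)=0$. The integrand in (6) is continuous off $\partial$, and bounded by $\|\psi\|_\infty\max(1,t/t_0)$ because $K_{a,b}$ is concave. Therefore
$$E[\psi(\zeta);\tau\le t]=\int\frac{K^\psi_{ps,qs}(t)}{s\,h(p)}\,d\pi.\tag{8}$$
This says that the law of $(\zeta,\tau)$ is the $\pi$-mixture of the uniform laws on the $D_{s,p}$.

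Let $\nu$ be the image of $d\pi/(s\,h(p))$ under $(s,p)\mapsto(ps,qs)$. The mixture has density $\nu\big((tz,\infty)\times(t(1-z),\infty)\big)$ at $(z,t)$. So the law determines $\nu((a,\infty)\times(b,\infty))$ for almost all $a,b>0$, and then for all $a,b>0$ by right continuity. These values are finite, so they determine $\nu$, and hence $\pi$. ∎

## 3. Sufficiency: the Kakutani sup-measures

Let $L_p$ have density
$$\frac{p\,\mathbf 1_{\{\ell>p\}}+q\,\mathbf 1_{\{\ell>q\}}}{h(p)\,\ell},\qquad0<\ell<1.$$
Since $\int_0^c(1-t/\ell)_+\,d\ell/\ell=\Phi(t/c)$, we have
$$V_p(t)=E(1-t/L_p)_+.\tag{9}$$

To *split* an interval $I$, divide it into a left part of length $p|I|$ and a right part of length $q|I|$. Give the dividing point the height $|I|$, and repeat forever in both parts. The points of height greater than $x$ cut $I$ into finitely many *$x$-cells*, each of length at most $x$.

Let $I_R$ denote a random interval of length $RL_p$ in which the origin is uniformly located.

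**Lemma 8.** For $x\le R$, the $x$-cell of $I_R$ containing the origin has the law of $I_x$.

*Proof.* Given its length, the cell contains the origin at a uniform position. So it suffices to find the law of the length, and by scaling we may take $x=1$.

Let $\psi$ be bounded. Let $g(\ell)$ be the mean of $\psi$ at the length of the $1$-cell containing a uniform point of an interval of length $\ell$. Then $g=\psi$ on $(0,1]$, and $g(\ell)=p\,g(p\ell)+q\,g(q\ell)$ for $\ell>1$. Now
$$h(p)\,Eg(RL_p)=p\int_{pR}^Rg(\ell)\frac{d\ell}\ell+q\int_{qR}^Rg(\ell)\frac{d\ell}\ell .$$
The right side is absolutely continuous in $R$. Its derivative is $[g(R)-pg(pR)-qg(qR)]/R=0$ for a.e. $R>1$. Hence $Eg(RL_p)=E\psi(L_p)$. ∎

By Kolmogorov's extension theorem we can realize $I_1\subset I_2\subset\cdots$ so that $I_j$ is the $j$-cell of $I_{j+1}$ containing $0$. The distance from $0$ to the boundary of $I_j$ is nondecreasing, and has the law of $j$ times a fixed positive variable. Thus $\bigcup_jI_j=\mathbb R$ almost surely.

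Splitting all the $I_j$ gives one consistent configuration of points with heights. Only finitely many points in a bounded set exceed any positive level. Let $\mathcal K_p(S)$ be the supremum of the heights in $S\subset\mathbb R$.

On any bounded set, the law of the splitting of $I_R$ converges in total variation to the law of this configuration as $R\to\infty$ through real values. Translating $I_R$ by $t$ changes its law by at most $E\min(1,|t|/(RL_p))\to0$. So the configuration is stationary. Since $cI_R\overset d=I_{cR}$, it is also invariant under multiplying positions and heights by a common factor.

Finally, $\mathcal K_p((0,t])\le x$ exactly when the right endpoint of the $x$-cell of the origin exceeds $t$. By Lemma 8 and (9),
$$P\big(\mathcal K_p((0,t])\le x\big)=V_p(t/x).\tag{10}$$

**Sufficiency in Theorem 1.** If $\pi$ is a probability measure, sample $(s,p)$ from $\pi$, run the construction, and set
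$$X_i=s^{-1}\mathcal K_p((i-1,i]).\tag{11}$$
By (10), $P(M_n\le x)=V(n/x)$.

In general, mix three sequences. With probability $|\pi|$ use $\arctan X_i$, built from $\pi/|\pi|$. With probability $c$ use the constant $-2$. Otherwise use the constant $2$. The levels $u_n=\arctan n$ give (1). ∎

**Sufficiency in Theorem 3.** The points of height greater than $x$ form a stationary simple point process. By (10), its intensity is $-V_p'(0+)/x=1/(x\,h(p))$.

A point of height $x$ has its nearest higher points at distance $px$ on the left and $qx$ on the right. So a point at position $zt$ is the highest in $(0,t]$ and exceeds $s$ precisely when $x>\max(s,\,tz/p,\,t(1-z)/q)$, up to boundary cases of probability zero. By Campbell's formula, the probability that this happens at some position with $z\in dz$ is
$$\frac{t\,dz}{h(p)\max(s,\,tz/p,\,t(1-z)/q)}=\frac1{s\,h(p)}\min\Big(t,\frac{ps}z,\frac{qs}{1-z}\Big)dz.$$
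By scale invariance, the sequence (11) with $u_n=n$ has the joint limit (8). ∎

**Proof of Corollary 2.** Suppose $(M_n-b_n)/a_n\Rightarrow G$. With $m=\lfloor nt\rfloor$ we have $(b_n-b_m)/a_m\to(t^{-\gamma}-1)/\gamma$. Hence (1) holds with $u_n=b_n$ and the proper profile $V(t)=G((t^{-\gamma}-1)/\gamma)$, and Theorem 1 applies.

Conversely, take $(X_i^\gamma-1)/\gamma$ with $X_i$ as in (11), and put $a_n=n^\gamma$ and $b_n=(n^\gamma-1)/\gamma$. ∎

## 4. Proof of Theorem 4

Let $g_{s,p}$ be the density of $sL_p$. It has support $[s\min(p,q),\,s]$ and satisfies $g_{s,p}\le2/(s\,h(p))$. By (2) and (9), $V'$ is locally absolutely continuous, and
$$tV''(t)=\int g_{s,p}(t)\,d\pi\quad\text{a.e.},\qquad\theta(V)=\int\frac{d\pi}{s\,h(p)}.\tag{12}$$

**(a)** We may take $s=1$ and $p\le1/2$. Suppose $V_p=\int V_{p'}(\cdot/s')\,d\pi$, with $\pi$ carried by $\{p'\le1/2\}$. Comparing supports in (12) gives $s'\le1$ and $s'p'\ge p$, $\pi$-almost surely.

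Now use both identities in (12), letting $t\uparrow1$ in the first. Dominated convergence gives
$$\int_{\{s'=1\}}\frac{d\pi}{h(p')}=\frac1{h(p)}=\int\frac{d\pi}{s'h(p')}.$$
So $s'=1$ almost surely, and then $p'\ge p$. As $h$ is strictly increasing on $(0,1/2]$, the same identity forces $p'=p$.

**(b)** The bound on $V''$ follows from (12). Next, $\int_0^1g_{1,p}(\ell)\,2h(p)\,dp=2\ell$ on $(0,1)$, so
$$\int_0^1V_p(t)\,2h(p)\,dp=(1-t)_+^2 .$$
By Williamson's theorem [W], a proper $V$ with $V$ and $-V'$ convex is a mixture of the functions $(1-t/s)^2_+$. It is therefore a limit profile. This covers $(1-t)^r_+$ for $r\ge2$. For $r\le1$ that function is not $C^1$, and for $1<r<2$ it violates the bound on $V''$.

**(c)** By (9), $\xi\overset d=\mathsf E+\Lambda_p-\log s$, where $(s,p)\sim\pi$, $\Lambda_p=-\log L_p$, and $\mathsf E$ is independent of the rest. Note that $\Lambda_{1/2}$ is uniform on $(0,\log2)$.

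We first show that $E\Lambda_p\ge\frac12\log2$. Take $q\le\frac12\le p$. Since $E\Lambda_p=(p\log^2p+q\log^2q)/(2h(p))$, the claim is equivalent to
$$\Big(q\log\frac1q\Big)\log\frac1{2q}\ \ge\ \Big(p\log\frac1p\Big)\log(2p).$$
All four factors are nonnegative. We have $\log\frac1{2q}\ge\log(2p)$ because $4pq\le1$. We have $q\log\frac1q\ge p\log\frac1p$ because the difference is concave in $q\in[0,\frac12]$ and vanishes at both ends. This proves the claim.

The density of $\Lambda_p$ is nonincreasing, so its quantile function $\chi$ is convex, with $\chi(0)=0$. Put $\chi_*(w)=(w-\frac12)\log2$ and $\Delta=\chi-E\Lambda_p-\chi_*$. Then $\Delta$ is convex, $\Delta(0)\le0$ and $\int_0^1\Delta=0$. So for some $w_0$ we have $\Delta\le0$ to the left of $w_0$ and $\Delta\ge0$ to the right. For convex $\varphi$ with right derivative $\varphi'$,
$$\varphi(\chi_*+\Delta)-\varphi(\chi_*)\ge\varphi'(\chi_*)\Delta\ge\varphi'(\chi_*(w_0))\Delta .$$
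Integrating gives $E\varphi(\Lambda_p-E\Lambda_p)\ge E\varphi(\chi_*(U))$. Apply this conditionally on $(\mathsf E,s,p)$, and then remove the centred term $E[\xi\mid s,p]-E\xi$ by Jensen's inequality. This proves the first assertion.

Now suppose $v=\limsup E(M_n-\log n)^2<\infty$. The laws of $M_n-\log n$ are tight. So their logarithmic averages converge along a subsequence to the law of some $\xi$, with $E\xi^2\le v$. The substitution $y'=yt$ shows that (5) holds at continuity points, with $u(y)=\log y$ and $V(t)=P(\xi\le-\log t)$. By Proposition 7 and the first assertion,
$$v\ge\operatorname{Var}\xi\ge\operatorname{Var}\xi_*=1+(\log2)^2/12 .$$
Equality holds for $X_i=\log\mathcal K_{1/2}((i-1,i])-E\xi_*$. ∎

## 5. Proof of Theorem 5

**Lemma 9.** Let $g$ be a countably valued measurable function, let $(W_i)$ be a countably valued stationary process, and let $m\ge1$, $\varepsilon>0$. There is a measurable function $w$, with values in the state space of $W$, such that the law of $(g\circ T^i,w\circ T^i)_{|i|\le m}$ is within $\varepsilon$ in total variation of the product of the laws of $(g\circ T^i)_{|i|\le m}$ and $(W_i)_{|i|\le m}$.

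*Proof.* Take a Rokhlin tower of height $J$ whose levels $m,\dots,J-m-1$ have total measure greater than $1-\varepsilon$. Partition its base according to the values of $(g\circ T^j)_{0\le j<J}$. Each piece is nonatomic. So we can define $w$ on the tower in such a way that $(w\circ T^j)_{0\le j<J}$ has the law of $(W_j)_{0\le j<J}$ on each piece. Off the tower, let $w$ be constant.

Conditionally on any of the levels $m,\dots,J-m-1$, the $w$-window has the right law and is independent of the $g$-window. ∎

The next lemma transfers extremes at all scales with a single function. It uses independent copies of a process in successive ranges of heights, and switches between them at widely spread random heights.

**Lemma 10.** Let $(Y_i)$ be stationary with values in $\{0,1,2,\dots\}$, and suppose that $n^{-1}\max_{1\le i\le n}Y_i$ is tight. There is an integer-valued $f\ge0$ with two properties.

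1. For every $R$ there are couplings, depending on $n$, under which $n^{-1}\max_{|i|\le Rn}|f\circ T^i-Y_i|\to0$ in probability.
2. If $nP(Y_0>n)\to1$, then $nP(f>n)\to1$.

*Proof.* Put $N_1=1$. Given $N_k$, choose an integer $d_k\ge N_k$ with
$$P\Big(\max_{|i|\le kN_k}Y_i>d_k\Big)\le2^{-k}/N_k,\tag{13}$$
and set $N_{k+1}=(k+1)2^kd_k$. Let $C_k$ be uniform on $\{2d_k,4d_k,\dots,2^kd_k\}$ and independent of $Y$.

Construct functions $(c_k,y_k)$ successively by Lemma 9. At step $k$, let $g$ consist of all the earlier functions, and take
$$W_i=(C_k,Y_i),\qquad m=kN_{k+2},\qquad\varepsilon=2^{-k}/N_{k+2}.$$
Define
$$f=\sup_k\ \min(y_k,c_{k+1})\,\mathbf 1_{\{y_k>c_k\}}.$$
By (13) and the Borel–Cantelli lemma, only finitely many terms are nonzero.

Let $N_k\le n<N_{k+1}$ with $k\ge R+1$, and consider the window $|i|\le Rn$. Outside an event of probability $O(2^{-k}/N_{k+1})=o(1/n)$, the following hold throughout the window.

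* By (13), $y_j\circ T^i\le d_j$ for all $j>k$, so these terms of $f$ vanish.
* By (13), $y_k\circ T^i\le d_{k+1}$, so the cap $c_{k+1}$ has no effect.
* Under a suitable coupling, $(y_{k-1},y_k,c_k)\circ T^i=(Y_i',Y_i'',C)$. Here $Y',Y'',C$ are independent, $Y'$ and $Y''$ are copies of $Y$, and $C\overset d=C_k$.

The cutoffs $c_j$ with $j\le k-1$ are at most $N_k/k\le n/k$. So, outside that event,
$$\max(f\circ T^i,\,n/k)=\max(\tilde Y_i,\,n/k),\quad\text{where }\tilde Y_i=\max\big(\min(Y'_i,C),\ Y''_i\mathbf 1_{\{Y_i''>C\}}\big).\tag{14}$$

Let $Y^*=Y''$ if $C\le n$, and $Y^*=Y'$ otherwise. Then $Y^*$ has the law of $Y$. Fix $\delta\in(0,1)$ and consider three cases.

* If $C\le\delta n$, then $|\tilde Y_i-Y_i^*|\le\delta n$.
* If $C\ge n/\delta$, then $\tilde Y=Y^*$ on the window unless $Y'$ or $Y''$ exceeds $n/\delta$ there. By tightness, that has probability tending to $0$ with $\delta$, uniformly in $n$.
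* The remaining case has probability at most $(2\log_2(1/\delta)+1)/k$, which tends to $0$.

This proves property 1.

For property 2, note that $\{\tilde Y_0>n\}=\{Y^*_0>n\}\cup\{Y_0''>C>n\}$. The last event has probability $O(E[1/C;\,C>n])=O(1/(kn))$. Now use (14). ∎

**Proof of (a).** Apply Lemma 10 to $Y_i=\lceil X_i\rceil$, with $X$ from (11). Since $V$ is continuous, (1) carries over to $f$.

**Proof of (b).** Necessity follows from Theorem 1 and the union bound $1-V(t)\le t$.

For sufficiency, take $X$ from (11). Let $D$ be an independent, bounded, positive integer variable with mean $1/\theta(V)\ge1$. Put $Y_i=\lceil\max(X_i,\dots,X_{i+D-1})\rceil$. Then
$$P\Big(\max_{1\le i\le m}Y_i\le n\Big)=EV\big((m+D-1)/n\big).$$
So $Y$ has profile $V$, and $nP(Y_0>n)\to\theta(V)\,ED=1$.

Take $f$ from Lemma 10, and add to it any function uniformly distributed on $(0,1)$. The sum $f_1$ has a continuous distribution function $F_1$ with $1-F_1(x)\sim1/x$. It satisfies (1) for any levels $v_n\sim n$. Then $f_2=F^{\leftarrow}(F_1(f_1))$ has law $F$, and $\{f_2\le u_n\}=\{f_1\le v_n\}$ for some $v_n\sim n$.

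**Proof of (c).** Taking powers reduces to $H=1$. Put $Y_i=\lceil\mathcal M([i,i+1])\rceil$. By self-similarity, $(Y_i/n)_i$ has the law of a sequence that is within $1/n$ of $\big(\mathcal M([i/n,(i+1)/n])\big)_i$.

For any sup-measure $\mu$, the sup-measures $\mu_n(S)=\sup_{i/n\in S}\mu([i/n,(i+1)/n])$ converge sup-vaguely to $\mu$. Indeed, $\mu_n(S)\le\mu(S+[0,1/n])\downarrow\mu(S)$ for compact $S$. For open $S$ and $t\in S$, we have $\mu_n(S)\ge\mu(\{t\})$ for large $n$.

Hence $n^{-1}\max_{i/n\in\cdot}Y_i\Rightarrow\mathcal M$. Errors that tend to zero uniformly on compact sets do not affect sup-vague limits, so Lemma 10 completes the proof. ∎

## 6. Proof of Theorem 6

Write $M_n=\max_{1\le i\le n}\sigma_iZ_i$. In cases (a) and (b) we have $EZ^{1/H}=\infty$. Assume this, and suppose that $M_n/r_n\Rightarrow G$ with $G$ a law on $(0,\infty)$.

Put $S_n(x)=\sum_{i=1}^n\bar F(xr_n/\sigma_i)$, with $\bar F(\infty)=0$. Conditioning on $\sigma$ gives $P(M_n\le xr_n)\le Ee^{-S_n(x)}$, and so
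$$P(S_n(x)>1)\le2P(M_n>xr_n).\tag{15}$$

**Step 1: along a subsequence, $\max_{1\le i\le n}\sigma_i/r_n\to0$ in probability.**

Fix $\delta>0$, an integer $J$, and a continuity point $x$ of $G$. Put
$$p_k=P\Big(\max_{1\le i\le2^k}\sigma_i>\delta r_{2^k}\Big),\qquad w_j=\bar F(2x\,2^{jH}/\delta),\qquad e_j=2^j(w_j-w_{j+1}).$$
Since $EZ^{1/H}=\infty$, the sums $\Sigma_J=\sum_{j=0}^Je_j$ tend to infinity.

Let $n=2^k$ be so large that $r_n/r_{2^{k-j}}\le2\cdot2^{jH}$ for $0\le j\le J$. If $\sigma_i>\delta r_{2^{k-j}}$, then $\bar F(xr_n/\sigma_i)\ge w_j$. Using the smallest such $j$, we get
$$\bar F(xr_n/\sigma_i)\ge\sum_{j=0}^J(w_j-w_{j+1})\mathbf 1_{\{\sigma_i>\delta r_{2^{k-j}}\}}.$$

Divide $\{1,\dots,n\}$ into $2^j$ consecutive blocks of equal length. Let $\phi_j\in[0,1]$ be the fraction of blocks containing an $i$ with $\sigma_i>\delta r_{2^{k-j}}$. Then $E\phi_j=p_{k-j}$ and $S_n(x)\ge\sum_{j\le J}e_j\phi_j$. By (15),
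$$\frac1{\Sigma_J}\sum_{j=0}^Je_j\,p_{k-j}\le E\min\Big(1,\frac{S_n(x)}{\Sigma_J}\Big)\le\frac1{\Sigma_J}+2P(M_n>xr_n).$$
Hence $\liminf_kp_k\le1/\Sigma_J+2(1-G(x))$. Letting $J,x\to\infty$ gives $\liminf_kp_k=0$. This holds for every $\delta>0$, and a diagonal choice proves Step 1.

**Step 2: proof of (a) and (b).**

Work along this subsequence, and define random measures on $\mathbb R$ by
$$\eta_n=\sum_i\bar F(r_n/\sigma_i)\,\delta_{i/n}.$$
Fix $x,R>0$. By Step 1, stationarity and regular variation, uniformly in $|i|\le Rn$,
$$\bar F(r_n/\sigma_i)=o_P(1),\qquad\bar F(xr_n/\sigma_i)=(x^{-\kappa}+o_P(1))\,\bar F(r_n/\sigma_i).\tag{16}$$
By (15) and (16), $\eta_n(0,1]$ is tight. So along a further subsequence, $\eta_n$ converges in law to a stationary random measure $\eta$, which has no fixed atoms.

Given $\sigma$, the variables $\sigma_iZ_i$ are independent. By (16) and the Poisson limit theorem for null arrays, the point processes converge along this subsequence to the Poisson process with random intensity $\eta(dt)\,\kappa x^{-\kappa-1}dx$. In particular,
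$$G(xt^{-H})=E\exp\big(-x^{-\kappa}\eta(0,t]\big)\quad\text{for all }x,t>0.$$
By uniqueness of Laplace transforms, $\eta(0,t]\overset d=t^{\kappa H}\eta(0,1]$. Also $\eta(0,1]>0$ almost surely, because $G(0+)=0$.

By the ergodic theorem, $\eta(0,t]/t\to W:=E[\eta(0,1]\mid\mathcal I]>0$ almost surely, where $\mathcal I$ is the translation-invariant $\sigma$-field. If $\kappa H<1$, this contradicts the scaling relation. That proves (a).

If $\kappa H=1$, then for each $t$ the variable $\eta(0,t]/t$ has the same law as $W$, and has conditional mean $W$ given $\mathcal I$. So equality holds in Jensen's inequality for the strictly convex function $e^{-y}$, which forces $\eta(0,t]=tW$. Thus $\eta=W\,dt$. This identifies $G$, and it identifies the point-process limit whenever that limit exists.

Conversely, any $W$ is obtained by taking $\sigma_i\equiv W^{1/\kappa}$ and $n\bar F(r_n)\to1$. This proves (b).

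**Step 3: proof of (c).**

Taking powers, assume $H=1$ and $\mu=EZ<\infty$. Let $\varepsilon>0$, let $U$ be uniform on $(0,1)$, and put $x_k=e^{\varepsilon(k+U)}$ for $k\in\mathbb Z$. For each $k$, take a lattice of spacing $x_k$ with an independent uniform shift, and give its points the height $x_k$. This configuration is stationary, and invariant under a common scaling of positions and heights. Let $\sigma_i$ be the largest height in $(i-1,i]$. It is finite because $\sum_{k\ge0}1/x_k<\infty$.

Mark all points with independent copies of $Z$. In each interval $((i-1)/n,i/n]\subset(0,1]$, select the leftmost highest point. By scaling, $M_n/n$ has the law of the largest product of height and mark among the selected points. Each point is selected for all large $n$. So $M_n/n\Rightarrow M$, where $M>0$ is the supremum of these products over all points in $(0,1]$.

Let $N_t$ count the points in $(0,t]$ whose product exceeds $1$. By scaling, $V(t):=P(M\le1/t)=P(N_t=0)$.

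Put $w(y)=e^y\bar F(e^y)$. It has integral $\mu$ and total variation at most $2\mu$. Given $U$, the $k$th lattice contributes $t\lambda_k$ to the mean of $N_t$, where $\lambda_k=w(-\log x_k)$. The Riemann sum $\lambda=\sum_k\lambda_k$ satisfies
$$\theta:=E\lambda=\mu/\varepsilon,\qquad|\lambda-\theta|\le2\mu,\qquad E\sum_k\lambda_k^2=\varepsilon^{-1}\int w^2 .$$

Given $U$, the lattices are independent. The second factorial moment of the $k$th contribution is at most $(t\lambda_k)^2$, and it vanishes if $x_k\ge t$. Therefore
$$\limsup_{t\downarrow0}\frac{EN_t(N_t-1)}{t^2}\le E\Big[\lambda^2-\sum_k\lambda_k^2\Big]\le\theta^2+4\mu^2-\varepsilon^{-1}\int w^2 .$$
Choose $\varepsilon$ so small that the right side is less than $\theta^2$. The Bonferroni inequalities give
$$1-\theta t\le V(t)\le1-\theta t+\tfrac12EN_t(N_t-1).$$
So $M<\infty$ almost surely, $V'(0+)=-\theta$, and $V(t)<e^{-\theta t}$ for small $t$.

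If $V(t)=Ee^{-tW}$, then $EW=\theta$, and Jensen's inequality gives $V(t)\ge e^{-\theta t}$. This contradiction proves (c). ∎
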